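# Localization of Ising excitations on Cayley trees: exact scaling on optimal paths

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the spatial decay rate $\gamma(\omega)$ of excitations of random transverse-field Ising spins on a Cayley tree. We work in the setting in which Yu and Müller predicted the critical law $\gamma\sim|\ln\omega|^{-\psi}$ with $\psi=1$: each path of the tree is treated as an Ising chain, to all orders in the exchange. We solve the optimization over paths rigorously and find $\psi=2$, with an explicit amplitude and crossover function. For uniform disorder, and for any bounded nonincreasing density of field strengths with a finite positive moment, we prove that the paramagnet has no mobility edge at any energy and that its localization length has an absolute maximum at $\omega=0$. On the ordered side, a mobility edge emerges from $\omega=0$ with an essential singularity. The critical law and the absence of a paramagnetic mobility edge also hold for the associated free-fermion Hamiltonian on the whole tree, including all self-energies from side branches.

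## I. Introduction

A disordered quantum paramagnet can approach its ordering transition in two ways. Excitations of finite energy may delocalize first, above a mobility edge that descends to zero. Alternatively, delocalization may start at zero energy.

Yu and Müller [1] argued that Ising spins in random transverse fields on a Cayley tree follow the second route. They evaluated the transfer matrices of the Ising chain along favorable paths and obtained an inverse localization length proportional to $1/|\ln\omega|$ at criticality. Their optimization was restricted to paths whose fields are uncorrelated from site to site. They also left open delocalization at higher energies and the behavior just inside the ordered phase.

Here we remove the restriction on paths, which changes the critical exponent. Along any stretch of a path, an excitation of frequency $\omega$ is very unlikely to be amplified by much more than $1/\omega$. The best paths respect this limit, so their fields are correlated over distances of order $\ln^2\omega$. This constraint costs an entropy of order $1/\ln^2\omega$ per site, which is much smaller than the backscattering rate on an uncorrelated path.

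Section II defines the models. Section III reviews earlier work and states the results. Section IV treats arbitrary frequencies, and Sec. V the critical region. Section VI discusses the scope of the results. The Brownian estimates are derived in the Appendix.

## II. Models

### A. Ising chains along the paths of a tree

Consider
$$
H=-\sum_i\epsilon_i\sigma^z_i-J\sum_{\langle ij\rangle}\sigma_i^x\sigma_j^x
$$
on a rooted tree in which each site has $K$ children. The fields are independent and identically distributed (iid). Throughout we assume that *$|\epsilon|$ has a bounded, nonincreasing density on $(0,\infty)$ and a finite moment of some positive order*. This includes the box distribution of Ref. [1], as well as centered Gaussian and Cauchy fields.

Put $a_i=|\epsilon_i|/J$, and write the excitation energy as $2J\omega$ with $\omega\ge0$.

In the **path model**, $G_l(\omega)$ is the retarded $\sigma^x$ correlator between the ends of the open chain that joins the root to the site $l$. Under the Jordan–Wigner transformation, one end spin becomes a Majorana operator. The other becomes a Majorana operator times the conserved parity. Up to a constant factor, $G_l$ is therefore the corner element of the resolvent of the tridiagonal matrix with off-diagonal entries $a_1,1,a_2,1,\dots,a_n$.

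### B. Free fermions on the whole tree

To include self-energies from side branches, we also consider the **fermion model**. Each site $v$ carries two orbitals $\alpha_v,\beta_v$, joined by the hopping $a_v$. A unit hopping joins $\beta_v$ to $\alpha_c$ for each child $c$ of $v$. For a leaf $l$ of the tree with $n$ generations, $G_l(\omega)$ is the resolvent element between $\alpha_{\rm root}$ and $\beta_l$.

### C. Locator expansion and decay rate

Let $g_{\alpha_v}$ and $g_{\beta_v}$ be the cavity Green's functions. They obey
$$
1/g_{\beta_v}=\omega-\sum_c g_{\alpha_c},\qquad 1/g_{\alpha_v}=\omega-a_v^2g_{\beta_v}.
$$
Each site of a path contributes the factor $g_{\alpha_v}a_vg_{\beta_v}$ to $G_l$. In terms of $z=\omega/g_\beta$, both models take the form
$$
|G_l|=\prod_{k=1}^n\frac1{|b_k|},\qquad b_k=a_k-\frac{z_k}{a_k},
\tag{1}
$$
$$
z_1=\omega^2,\qquad z_{k+1}=\zeta_k+\hat z_k,\qquad \hat z_k=\frac{z_k}{a_k^2-z_k}=\frac{z_k}{a_kb_k}.
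\tag{2}
$$

In the path model we number the sites from the root, and $\zeta_k=\omega^2$. In the fermion model we number them from the leaf, and $\zeta_k$ is $\omega^2$ plus the sum of $\hat z$ over the $K-1$ siblings of site $k$. In either case, all the $a_k$ and $\zeta_k$ of a given path are mutually independent. Replacing every $z_k$ by $\omega^2$ gives the leading-order locator expansion of Ref. [1].

The recursion is generated by transfer matrices of determinant one:
$$
M_k\begin{pmatrix}1\\ z_k\end{pmatrix}=b_k\begin{pmatrix}1\\ z_{k+1}\end{pmatrix},\qquad
M_k=\begin{pmatrix}a_k&-1/a_k\\ \zeta_ka_k&(1-\zeta_k)/a_k\end{pmatrix}.
\tag{3}
$$
In particular, a product of consecutive $b_k$ is an affine function of the initial $z$.

As in Ref. [1], decay into a bath attached to generation $n$ is measured by $\mathcal S_n=\sum_l|G_l|^2$, with the sum taken over that generation. Define
$$
\underline\gamma(\omega)=\liminf_{n\to\infty}\frac{-\ln\mathcal S_n}{2n},\qquad
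\overline\gamma(\omega)=\limsup_{n\to\infty}\frac{-\ln\mathcal S_n}{2n}.
$$
A statement about $\gamma$ refers to both rates and holds almost surely. A positive rate means localization, with localization length $1/\gamma$.

For $0<p<1$ we have $\mathcal S_n^{p/2}\le\sum_l|G_l|^p$. Markov's inequality and the Borel–Cantelli lemma then give
$$
\sum_l\mathbb E|G_l|^p\le Ce^{-pgn}\ \text{ for all }n\quad\Longrightarrow\quad\underline\gamma\ge g .
\tag{4}
$$
The letters $C$ and $c$ denote positive constants whose values may change from line to line.

## III. Review of previous results

### A. Chains

The critical chain has Dyson's singularity [2] and an inverse localization length of order $1/|\ln\omega|$. This is seen in a solvable continuum model [3] and in the strong-disorder renormalization group [4]. It has been proved for a class of lattice models at real frequency [5], and for the positive matrices that describe imaginary frequency [6].

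For box disorder, Ref. [1] observed numerically that the localization length of the paramagnetic chain is largest at $\omega=0$.

### B. Cayley trees

At $\omega=0$, Eq. (1) reduces to $\prod_k a_k^{-1}$, the weight of a directed polymer [7–10]. Put
$$
\lambda(p)=\mathbb E\,a^{-p},\qquad
\ln\frac1{J_c}=\inf_{0<p<1}\frac{\ln\left(K\,\mathbb E|\epsilon|^{-p}\right)}p,\qquad
\delta=\ln\frac{J_c}J .
\tag{5}
$$
Equation (4) and the first-birth theorem for branching random walks [11] give $\gamma(0)=\delta$. The paramagnet is the region $\delta>0$.

For $K\ge2$ the infimum in (5) is attained at a unique $s\in(0,1)$. Let $\mathbb P_p$ be the product measure in which the law of each $a$ is weighted by $a^{-p}/\lambda(p)$. Let $\sigma^2$ be the variance of $\ln a$ under $\mathbb P_s$. Neither $s$ nor $\sigma$ depends on $J$. Expansion around the minimum gives
$$
\begin{aligned}
\ln[K\lambda(p)]&=-p\delta+\tfrac12\sigma^2(p-s)^2+O(|p-s|^3),\\
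\mathbb E_p\ln a&=\delta-\sigma^2(p-s)+O(|p-s|^2).
\end{aligned}
\tag{6}
$$
For fields uniform on $[-1,1]$, $\sigma>1$ solves $e^{\sigma-1}=K\sigma$, and $s=1-1/\sigma$, $J_c=e^{-\sigma}$.

References [8,9] proposed a mobility edge in the paramagnet. Reference [1] argued against it at low frequency. It predicted $\gamma\sim1/|\ln\omega|$ at $\delta=0$, and a scaling form $\gamma=\delta f(\delta|\ln\omega|)$ with nonconstant $f$. The static cavity recursion has since been analyzed through traveling waves with an absorbing wall [12].

A shift of order (width)$^{-2}$ is a known effect of confining a branching random walk. It goes back to Brunet and Derrida [13]; see also Refs. [14,15]. Barriers on the rise of a random potential appear in work on random walks in random environments on trees [16]. We borrow this mechanism, and the counting in Sec. V C follows the approach of Refs. [14,15].

Those works concern positive weights. At real frequency the locators (1) change sign and have poles, and a tree contains enough paths to exploit very rare resonances. The main new step here is to control these resonances, which we do with fractional moments [17].

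### C. Summary of new results

**Theorem 1 (all frequencies).** *Let $K\ge1$ and $J>0$. In both models, $\gamma(\omega)\ge\gamma(0)=\delta$ for every $\omega$. In the path model the inequality is strict for $\omega>0$. More precisely, $\gamma(\omega)\ge\delta+c$ uniformly for $\omega\ge\omega_1>0$ and $J$ in a compact subset of $(0,\infty)$.*

Thus the paramagnet has no mobility edge at any energy. For $K=1$ this proves the absolute maximum of the localization length observed in Ref. [1].

To describe the critical region, let $\mu(d)>0$ be the lowest eigenvalue of
$$
-\Phi''+2d\,\Phi'=\mu\Phi\ \text{ on }[0,1],\qquad\Phi'(0)=\Phi(1)=0.
$$
The eigenfunction is $e^{dt}\sin[q(1-t)]$. Hence $d=q\cot q$ and $\mu=d^2+q^2$, with $q^2\in(-\infty,\pi^2)$. For $x\ge0$ define
$$
F(x)=\sup_{d\in\mathbb R}\left[\mu(d)-(d-x)^2\right]
=\sup_{q^2<\pi^2}\left[q^2+2xq\cot q\right]-x^2 .
\tag{7}
$$
Then $F>0$ and $F(0)=\pi^2$. Since $F(x)+x^2$ is finite and convex, $F$ is continuous for $x>0$.

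**Theorem 2 (critical scaling).** *Let $K\ge2$ and $\ell=\ln(1/\omega)$. Let $\omega\to0$ with $\delta\ell/\sigma^2\to x\in[0,\infty)$, and put*
$$
\Theta=\delta+\frac{\sigma^2F(x)}{2s\,\ell^2}.
\tag{8}
$$

*(a) In both models, $\underline\gamma\ge\Theta-o(\ell^{-2})$.*

*(b) In the path model, and in the fermion model if $\delta\ge0$, $\ \overline\gamma\le\max(\Theta,s\Theta/2)+o(\ell^{-2})$.*

*Thus $\gamma=\Theta+o(\ell^{-2})$ in both models when $\delta\ge0$. At the critical point,*
$$
\boxed{\ \gamma(\omega)=\frac{\pi^2\sigma^2}{2s\,\ln^2\omega}\,[1+o(1)]\ }
\tag{9}
$$

The activated exponent is therefore $\psi=2$. The scaling function $f$ of Ref. [1] is identically one, and the frequency dependence appears at the next order, through $F$.

For large $x$ one has $F(x)\sim\mu(x)\sim4x^2e^{-2x}$. Since $e^{-2x}$ corresponds to $\omega^{2\delta/\sigma^2}$, this matches the off-critical exponent found in Ref. [1].

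**Corollary (ordered side).** *Consider the path model with $K\ge2$, and put*
$$
\ell_c=\frac{\pi\sigma}{\sqrt{2s|\delta|}}.
\tag{10}
$$
*Fix $\eta\in(0,1)$. For all $\delta<0$ close enough to zero, $\gamma(\omega)<0$ for every $\omega\le e^{-(1+\eta)\ell_c}$, and $\gamma(\omega)>0$ for every $\omega\ge e^{-(1-\eta)\ell_c}$.*

## IV. Localization length at finite $\omega$

### A. Resonances do not enlarge the locator

The denominator $b=a-z/a$ has the form of Boole's transformation, which for $z>0$ preserves Lebesgue measure [18]. This has the following consequence.

**Lemma 1.** *For all real $z$ and $t>0$,*
$$
\Delta_z(t):=\mathbb P(a\le t)-\mathbb P(|a-z/a|\le t)\ge0 .
$$
*On each half-line of $z$, $\Delta_z(t)$ is nondecreasing in $|z|$. For $z\ne0$ it is not identically zero in $t$.*

*Proof.* For $z\le0$ this follows from $|b|=a+|z|/a$.

For $z>0$, the set $\{a>0:|b|\le t\}$ is the interval $[a_-,a_-+t]$, where $a_-=(\sqrt{t^2+4z}-t)/2$ increases with $z$. Moving an interval to the right cannot increase its probability, since the density is nonincreasing. Finally,
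$$
\Delta_z(t)=\mathbb P(a\le a_-)-\mathbb P(t<a\le t+a_-)
$$
is positive for large $t$, because the density is positive near zero and vanishes at infinity. ∎

For $0<p<1$ it follows that
$$
\lambda(p)-\mathbb E|b|^{-p}=p\int_0^\infty t^{-p-1}\Delta_z(t)\,dt\ge0 .
\tag{11}
$$
Integrating over $a_n,a_{n-1},\dots,a_1$ in this order gives, for any initial $z_1$ and any fixed values of the $\zeta_k$,
$$
\mathbb E\prod_{k=1}^n|b_k|^{-p}\le\lambda(p)^n .
\tag{12}
$$

Lemma 1 also gives a coupling. Apply to $|b_k|$ its conditional distribution function given the past, which is continuous, and then apply the quantile function of $a$. The resulting variables $\tilde a_k$ are iid with the law of $a$, and
$$
\tilde a_k\le|b_k| .
\tag{13}
$$

### B. Proof of Theorem 1

Equations (4) and (12) give $\underline\gamma\ge-p^{-1}\ln[K\lambda(p)]$. The supremum over $p$ is $\delta$.

For strictness, take the path model with $\omega\ge\omega_1$. Choose $r>0$ such that $a\in[r,1/r]$ with probability at least $1/2$. Then choose $z_0>0$ so small that $|z_k|<z_0$ and $a_k\in[r,1/r]$ imply $|b_k|\le2/r$ and $z_{k+1}\ge z_0$.

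By Lemma 1 and Eq. (11), $\mathbb E|b|^{-p}\le\lambda(p)-cp$ whenever $|z|\ge z_0$. By continuity, $c$ is uniform for $J$ in a compact set.

Now consider two consecutive steps. Either the first starts from $|z|\ge z_0$, or the second does so on an event whose weight is bounded below. Hence, uniformly in $z_k$ and in $p\le p_1<1$,
$$
\mathbb E\left[|b_kb_{k+1}|^{-p}\mid z_k\right]\le(1-cp)\lambda(p)^2 .
$$
Equation (4) gives $\underline\gamma\ge-p^{-1}\ln[K\lambda(p)]+c/2$. Take $p=s$ if $K\ge2$, and $p\to0$ if $K=1$. ∎

## V. Approaching delocalization on the Cayley tree

From now on $K\ge2$, $\omega<1$, and $J$ stays in a fixed neighborhood of $J_c$.

### A. A bound on amplification

We first check that side branches rarely cancel the term $\omega^2$ in $\zeta$.

**Lemma 2.** *In the fermion model, uniformly in the site and in $\omega$,*
$$
\mathbb P(|z|>R)+\mathbb P(|\zeta|>R)\le C/R,\qquad
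\mathbb P(|\zeta|\le t\omega^2)\le Ct^c\quad(t\le\tfrac12).
$$

*Proof.* The density of $\ln a$ is at most one, because the density of $a$ is nonincreasing. The event $|\hat z|>R$ means $|a^2/z-1|<1/R$, so it has probability at most $C/R$ for any $z$. This proves the first bound.

If $|\zeta|\le t\omega^2$, one of the terms of $\zeta$ satisfies $|\hat z|\ge\omega^2/(2K)$. This term lies in an interval of length $2t\omega^2$ determined by the other terms. For fixed $z$,
$$
\left|\frac{d\ln a^2}{d\hat z}\right|=\frac1{|\hat z(1+\hat z)|}.
$$
The part of the event on which $|1+\hat z|\ge\sqrt t$ therefore has probability at most $C\sqrt t$. The remaining part requires $|z|/a^2>t^{-1/2}-1$, which has probability at most $Ct^c$. ∎

For a stretch of $n$ sites with arbitrary initial value $z_1$, define
$$
\mathbb Q(\mathcal A)=\lambda(p)^{-n}\,\mathbb E\Big[\prod_{k=1}^n|b_k|^{-p};\ \mathcal A\Big].
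$$
By (12), $\mathbb Q$ has total mass at most one. When bounding the weight of an event from above, we may drop the factors of all steps after those that determine the event.

**Lemma 3.** *Fix $\theta\in(0,1)$ and a compact interval of $p$ in $(0,1)$. In both models, uniformly in $z_1$ and $n\le\ell^3$,*
$$
\mathbb Q\Big(\prod_{k=i}^j|b_k|^{-1}>\omega^{-1-\theta}\ \text{ for some }i\le j\le n\Big)\longrightarrow0\qquad(\omega\to0).
$$

*Proof.* Let $p_1$ be the largest allowed $p$, and put $r=\omega^{\theta(1-p_1)/15}$.

*Step 1: exceptional sites.* Call step $k$ regular if $a_k$ and $|b_k|$ lie in $[r,1/r]$ and $|\zeta_k|\ge r\omega^2$.

The event $|b_k|>1/r$ has weight at most $Cr^p$. Each other violation has conditional probability at most $Cr^c$, by Lemmas 1 and 2 and the assumptions on the fields. Hölder's inequality, with (11) at an exponent between $p_1$ and $1$, then bounds its weight by $Cr^c$.

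At a total cost $C\ell^3r^c$ we may therefore assume that every step is regular. In that case $|z_k|=a_k|a_k-b_k|\le2r^{-2}$.

*Step 2: a site at which to average.* If $|z_i|<r^4\omega^2$, then $|\hat z_i|<r^2\omega^2$, so $|z_{i+1}|\ge r\omega^2/2$. Thus one of $h=i$ and $h=i+1$ satisfies $|z_h|\ge r^4\omega^2$.

A stretch with the stated amplification has at least four sites. Removing at most three factors leaves
$$
\Pi:=\prod_{h<k<j}|b_k|^{-1}\ge r^3\omega^{-1-\theta},\qquad|z_j|\le2r^{-2}.
\tag{14}
$$

Fix $h$ and $j$. Condition on all the $\zeta_k$ and on the $a_k$ with $k<h$. Change variables from $a_h$ to $y=z_{h+1}$. This map is injective, with
$$
|dy/da_h|=2|z_h|/(a_hb_h^2).
$$
If step $h$ is regular, $y$ lies in the interval $I$ centered at $\zeta_h$ of length
$$
|I|=2|z_h|/r^2\ge2r^2\omega^2.
$$
On that event the density of $y$, weighted by $|b_h|^{-p}$, is at most $Cr^{-5}/|I|$.

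*Step 3: large amplification requires fine tuning.* Fix also $a_{h+1},\dots,a_{j-1}$, and let $E\subset I$ be the set of $y$ for which (14) holds.

Since $d\hat z_k/dz_k=b_k^{-2}$, the Möbius map $y\mapsto z_j$ has derivative $\Pi^2$. It is injective, and it sends $E$ into an interval of length $4r^{-2}$. Consequently
$$
|E|\le4r^{-8}\omega^{2+2\theta},\qquad|E|/|I|\le2r^{-10}\omega^{2\theta}.
$$

By (3), $\Pi$ is either constant in $y$ or proportional to $|y-y_*|^{-1}$ for some $y_*$. Therefore
$$
\int_E\Pi^p\,dy\le C\left(\frac{|E|}{|I|}\right)^{1-p}\int_I\Pi^p\,dy .
$$
To see this, suppose first that $y_*$ is farther than $|I|$ from $I$. Then $\Pi$ varies by at most a factor of two on $I$. Otherwise, use $\int_E|y-y_*|^{-p}dy\le C|E|^{1-p}$ and $\int_I|y-y_*|^{-p}dy\ge|I|^{1-p}/2$.

For each fixed $y$, Eq. (12) bounds the mean of $\Pi^p$ by $\lambda(p)^{j-h-1}$. The pair $(h,j)$ thus has weight at most
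$$
Cr^{-15}\omega^{2\theta(1-p_1)}=C\omega^{\theta(1-p_1)}.
$$
There are at most $\ell^6$ pairs. ∎

### B. Lower bound on the decay rate

For a path $B_t$, define its drawdown by $D_t=\max_{t'\le t}B_{t'}-B_t$. Let $P_d$ be the law of Brownian motion with unit variance and drift $d$. For $0<\eta\le h$ (see the Appendix),
$$
\lim_{T\to\infty}\frac1T\ln P_d\Big(\max_{t\le T}D_t<h,\ D_T<\eta\Big)=-\frac{\mu(hd)}{2h^2}.
\tag{15}
$$

*Proof of Theorem 2(a).* Fix $d\in\mathbb R$, $\theta\in(0,1)$ and $T>0$. Put
$$
p=s+\frac{x-d}{\ell},\qquad n_0=\lfloor T\ell^2/\sigma^2\rfloor .
$$
On a block of $n_0$ sites, the coupling (13) gives
$$
\prod_k|b_k|^{-p}=e^{-pW}\prod_k\tilde a_k^{-p},\qquad W=\sum_k\ln\frac{|b_k|}{\tilde a_k},
$$
and every term of $W$ is nonnegative.

The event $W>\theta\ell$ has $\mathbb Q$-weight at most $\omega^{p\theta}$. Outside this event and that of Lemma 3, every stretch satisfies $\prod_{k=i}^j\tilde a_k^{-1}\le\omega^{-1-2\theta}$. Uniformly in $z_1$, the total mass of $\mathbb Q$ is therefore at most
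$$
\mathbb P_p\Big(\text{the walk }\textstyle\sum_k\ln a_k\text{ has drawdown}\le(1+2\theta)\ell\text{ up to time }n_0\Big)+o(1).
$$

Rescale this walk by $\ell$ in space and by $\ell^2/\sigma^2$ in time. By (6) and Donsker's theorem, it converges to Brownian motion with drift $d$.

Given $\mu'<\mu(d)$, use (15) with $\theta$ small and $T$ large, and then multiply the bounds for successive blocks. An incomplete last block is covered by (12). For small $\omega$, all $n$ and all $z_1$, we obtain
$$
\mathbb E\prod_{k=1}^n|b_k|^{-p}\le C\lambda(p)^n\exp\left(-\frac{n\sigma^2\mu'}{2\ell^2}\right),
\tag{16}
$$
with $C$ independent of $\omega$. Equations (4) and (6) now give
$$
\underline\gamma\ge\delta+\frac{\sigma^2}{2s\ell^2}\left[\mu'-(x-d)^2-o(1)\right].
$$
Let $\mu'\uparrow\mu(d)$ and take the supremum over $d$. ∎

### C. Construction of optimal paths

We build good paths from blocks that steer $S_k=\sum_{i\le k}\ln a_i$ toward a straight line. The following lemma is proved in the Appendix.

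**Lemma 4.** *Let $x\ge0$ and $\theta>0$. There are $T,\eta,C>0$ and open sets $\mathcal B_\pm$ of continuous paths on $[0,T]$ starting at zero, such that*
$$
P_x(\mathcal B_\pm)>e^{-T[F(x)+\theta]/2},
$$
*and the following holds. Concatenate pieces, using $\mathcal B_-$ when the current offset $B_t-xt$ is positive and $\mathcal B_+$ otherwise. The resulting path satisfies $|B_t-xt|\le C$ and $D_t\le1-2\eta$ at all times.*

Fix $\theta>0$ and put
$$
v=\max\left\{\Theta+\frac{2\theta\sigma^2}{s\ell^2},\ \ell^{-3}\right\},\qquad
\kappa=s(v-\Theta)-\frac{\theta\sigma^2}{\ell^2}>0 .
\tag{17}
$$
Note that $v-\delta=o(1/\ell)$. Let $n_0=\lfloor T\ell^2/\sigma^2\rfloor$, with $T$ from Lemma 4. Call a descending path of the tree *admissible* if the linear interpolation of
$$
B_t=\frac{S_k-vk}{\ell}+xt,\qquad t=kT/n_0,
$$
follows the rule of Lemma 4.

The paths $S_k/\ell$ and $B_t$ differ by a drift that tends to zero, and this drift is nonnegative when $x=0$. For small $\omega$, every admissible path therefore satisfies
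$$
|S_k-vk|\le C\ell,\qquad S_j-S_i\ge-(1-\eta)\ell\quad(i<j).
\tag{18}
$$

**Lemma 5.** *Suppose that (18) holds, and that $|z_1|$ and all the $|\zeta_k|$ are at most $\omega^{2-\eta}$. For small $\omega$, we then have $|z_k|/a_k^2\le\omega^{\eta/2}$ for all $k$, and*
$$
\prod_{k\le n}|b_k|\le\exp\left[C\ell+(v+\omega^{\eta/2})n\right].
\tag{19}
$$

*Proof.* Put $y_k=|z_k|/a_k^2$. While $y_k<1$, Eq. (2) gives
$$
y_{k+1}\le a_{k+1}^{-2}\left[\omega^{2-\eta}+\frac{y_k}{1-y_k}\right].
$$
If the claim holds before step $j$, iteration yields
$$
y_j\le\omega^{2-\eta}\sum_{0\le i<j}\exp\left[-2(S_j-S_i)+2\omega^{\eta/2}(j-i)\right].
$$
There are $O(\ell^4)$ terms with $j-i\le4C\ell/v$, and each is $O(\omega^{-2+2\eta})$. For the other terms $S_j-S_i\ge v(j-i)/2$, so their sum is $O(\ell^3)$.

Hence $y_j\le C\ell^4\omega^\eta\le\omega^{\eta/2}$, which closes the induction. Equation (19) follows from $|b_k|\le a_k(1+y_k)$. ∎

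We next count admissible paths. Since $K\lambda(s)=e^{-s\delta}$, any event $\mathcal A$ on a path of length $n$ satisfies
$$
K^n\,\mathbb P(\mathcal A)=e^{-s\delta n}\,\mathbb E_s\left[e^{sS_n};\mathcal A\right].
$$
Under $\mathbb P_s$, one block of $B_t$ converges in law to $P_x$. The sets $\mathcal B_\pm$ are open, so their probability bounds also hold for the discrete blocks when $\omega$ is small. An admissible path thus has, on average, at least
$$
\exp\left\{-2C\ell+s(v-\delta)mn_0-\tfrac12mT[F(x)+\theta]\right\}
$$
admissible continuations by $m$ blocks, whatever its offset. By (8) and (17), this exceeds $e^{\kappa mn_0}$ once $m=m(\omega)$ is large enough.

Regard $m$ blocks as one generation of a branching process. Discard continuations by independent coin tosses, so that the mean number retained is exactly $e^{\kappa mn_0}>1$ for every offset. The offspring numbers are bounded and conditionally independent.

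Let $N_n$ be the number of retained paths of length $n$ below a given site. Along multiples of $mn_0$, $e^{-\kappa n}N_n$ is a martingale whose increments have geometrically decaying variances. Thus
$$
\mathbb EN_n=e^{\kappa n},\qquad\mathbb EN_n^2\le C_\omega e^{2\kappa n},
\tag{20}
$$
and the martingale has a nonzero limit with positive probability.

*Proof of Theorem 2(b) for the path model.* The tree contains arbitrarily many disjoint, independent subtrees. Almost surely, the martingale has a nonzero limit below some site $w$.

Equation (19) applies to the paths below $w$ for the initial values $z_1=0$ and $z_1=\omega^2$. The product $\prod b_k$ is affine in $z_1$. The same bound therefore holds, up to a constant factor, for the actual value of $z$ passed on by $w$.

Summing $|G_l|^2$ over the retained paths gives
$$
\overline\gamma\le v+\omega^{\eta/2}-\kappa/2 .
\tag{21}
$$
Lengths between multiples of $mn_0$ change only the prefactor. Insert (17) and let $\theta\to0$. ∎

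This argument also bounds the full matrix product (3) along an infinite admissible path. Conversely, the norm of that product is at least $1$ and at least $c/|G_l|$. The smallest Lyapunov exponent among all infinite paths is therefore $\max(\Theta,0)+o(\ell^{-2})$. This is the quantity that Ref. [1] estimated with uncorrelated trial paths.

### D. Self-energy corrections from side branches

*Proof of Theorem 2(b) for the fermion model.* Assume $\delta\ge0$. We first show that the side branches are weak.

Iterating $|z_v|\le\omega^2+\sum_c|\hat z_c|$ gives
$$
|\hat z_v|\le\omega^2\sum_w\ \prod_{u\in[v,w]}\frac1{a_u|b_u|},
$$
where $w$ runs over $v$ and its descendants. Take the power $s/2$ and apply the Cauchy–Schwarz inequality to each product. Use (16) with $d=x$, so that $p=s$, together with $K\lambda(s)\le1$. The result is
$$
\mathbb E|\hat z_v|^{s/2}\le C\omega^s\sum_{n\ge1}e^{-cn/\ell^2}\le C\ell^2\omega^s .
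$$
Hence $\mathbb P(|\zeta|>\omega^{2-\eta})\le\omega^c$ for small $\omega$, uniformly in the site.

Now take a tree with $n$ generations. Choose $k=n\ell^{-3}+O(mn_0)$ so that $n-k$ is a multiple of $mn_0$. Below a site $w$ of generation $k$, let $N'$ count the retained paths to the leaves along which every $|\zeta|$ is at most $\omega^{2-\eta}$.

Whether a given path is retained is independent of its $\zeta$'s. Therefore $\mathbb EN'\ge(1-\omega^c)^n\,\mathbb EN_{n-k}$. Since $N'\le N_{n-k}$, Eq. (20) gives
$$
\mathbb P(N'\ge1)\ge\frac{(\mathbb EN')^2}{\mathbb EN_{n-k}^2}\ge C_\omega^{-1}(1-\omega^c)^{2n}.
$$
There are $K^{k-1}$ independent choices of $w$, and $K^k(1-\omega^c)^{2n}$ grows exponentially in $n$. By Borel–Cantelli, such a path exists for all large $n$.

Conditions (18) survive reversal of the path, with $C$ doubled. Lemma 5 therefore bounds the product of the $|b|$ between the leaf and $w$.

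For the remaining $k$ sites, Eq. (3) gives
$$
\prod|b|\le(1+|z_w|)\prod C(a+a^{-1})(1+|\zeta|).
$$
The factors on the right are independent. By Lemma 2 and the assumptions on the fields, they have a uniformly bounded moment of some small positive order. A union bound over $w$ and Borel–Cantelli show that this product is eventually at most $e^{Ck}$ for every $w$, with $C$ independent of $\omega$.

A single path thus gives $\overline\gamma\le v+O(\ell^{-3})$. Let $\theta\to0$. ∎

### E. Mobility edge on the ordered side

*Proof of the Corollary.* Take $\ell=(1+\eta)\ell_c$ and let $\delta\uparrow0$. Then $x=0$, and $\ell^2\Theta$ is a negative constant, so (21) is negative for small $\theta$. The paths constructed for this frequency satisfy the hypotheses of Lemma 5 at every lower frequency as well. This proves the first assertion.

Suppose the second assertion fails along a sequence with $\delta\uparrow0$. If $\omega$ stays away from zero along a subsequence, this contradicts Theorem 1. Otherwise $\omega\to0$ with $\ell\le(1-\eta)\ell_c$. Then $x=0$ and $\Theta\ge c\ell^{-2}$, which contradicts Theorem 2(a). ∎

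## VI. Conclusion

Within the path model, the scenario proposed in Ref. [1] holds at all energies: delocalization starts at $\omega=0$, and no mobility edge precedes it. The critical scaling, however, differs from that of a chain. The localization length grows as $\ln^2\omega$, and on the ordered side the mobility edge obeys $\ln(1/\omega_c)\sim\pi\sigma/\sqrt{2s|\delta|}$.

The asymptotic regime lies at very low frequency. For box disorder and $K=2$ one has $\sigma\approx2.68$ and $s\approx0.63$, so Eq. (9) reads $\gamma\approx56.5/\ln^2\omega$. This falls below the rate $\sigma^2/|\ln\omega|$ of an uncorrelated critical path only when $|\ln\omega|$ exceeds about $8$.

The theorems concern the two models of Sec. II, and not the fully interacting Ising model on the tree. In that model, side branches also renormalize the transverse fields at zero frequency [19]. This effect is absent from both models, as it is from the optimal-path calculation of Ref. [1]. It may shift the critical point and alter the critical behavior. Whether Eq. (9) survives it is not settled here.

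## Appendix: Brownian motion with bounded drawdown

Under $P_d$, the drawdown $D_t$ is Brownian motion with drift $-d$, reflected at zero. When killed at $h$, its generator is $\frac12\partial^2-d\,\partial$, with a Neumann condition at $0$ and a Dirichlet condition at $h$.

This is a regular Sturm–Liouville problem. Its principal eigenvalue is $-\mu(hd)/(2h^2)$, which is simple and smooth in $d$, and its principal eigenfunction is positive on $[0,h)$. The eigenfunction expansion gives (15).

*Proof of Lemma 4 for $x=0$.* Take
$$
\mathcal B_\pm=\Big\{\max_{t\le T}|B_t|<\tfrac12-2\eta,\quad0<\pm B_T<\eta\Big\}.
$$
The offsets at the ends of pieces stay in $(-\eta,\eta)$. The concatenated path thus stays in a strip of width $1-2\eta$.

The Dirichlet eigenfunction expansion gives
$$
T^{-1}\ln P_0(\mathcal B_\pm)\to-\frac{\pi^2}{2(1-4\eta)^2}.
$$
Choose $\eta$ small and then $T$ large.

*Proof of Lemma 4 for $x>0$.* Put $h=1-3\eta$, and let $\mathcal D_T$ be the event in (15). Take
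$$
\mathcal B_\pm=\mathcal D_T\cap\{0<\pm(B_T-xT)<xT\}.
$$
Every piece has a positive total increment and ends with its own drawdown below $\eta$. By induction, the drawdown of the concatenated path is below $\eta$ at the ends of pieces, and below $\eta+h=1-2\eta$ at all times. The offsets at the ends of pieces stay in $(-xT,xT)$. Together with the drawdown bound, this gives $|B_t-xt|\le C$.

It remains to estimate the probabilities. Girsanov's formula and (15) give, for every real $u$,
$$
\lim_{T\to\infty}\frac1T\ln E_x\left[e^{-u(B_T-xT)};\mathcal D_T\right]=\frac{u^2}2-\frac{\mu(h(x-u))}{2h^2}.
$$
This limit is finite and differentiable in $u$. The Gärtner–Ellis theorem [20] then gives the large-deviation lower bound on open sets for $(B_T-xT)/T$, restricted to $\mathcal D_T$. By (7), the rate function is
$$
I_h(y)=\tfrac12\left[h^{-2}F\big(h(x+y)\big)+y^2\right],\qquad y>-x .
$$
It is continuous at $y=0$. Hence
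$$
\liminf_{T\to\infty}T^{-1}\ln P_x(\mathcal B_\pm)\ge-\frac{F(hx)}{2h^2}.
$$
Again choose $\eta$ small and then $T$ large. ∎
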